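# A short proof that nabla at $q=1$ makes $h$-alternating functions $e$-positive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aval, Bergeron and Machacek proved that $(\nabla F)|_{q=1}$ is $e$-positive whenever $F$ is positively $h$-alternating, for instance when $F$ is a chromatic symmetric function. We prove this directly from the definition of $\nabla$. One identity of power series, used twice, gives a subtraction-free recursion for $(-1)^{n-1}\nabla h_n|_{q=1}$, and the theorem follows by induction. The proof needs no lattice paths, no inversion theorem, no sign-reversing involution and no earlier result about $\nabla$.

## 1. Introduction

We use the notation of [M] for symmetric functions, and $\mathbb N=\{0,1,2,\dots\}$. Put
$$a_n=(-1)^{n-1}h_n,\qquad a_\lambda=a_{\lambda_1}a_{\lambda_2}\cdots=(-1)^{|\lambda|-\ell(\lambda)}h_\lambda .$$
A homogeneous symmetric function is *(positively) $h$-alternating* if it is a nonnegative real combination of the $a_\lambda$. A symmetric function is *$e$-positive*, or *Schur positive*, if its coefficients in the corresponding basis are polynomials in $t$ with nonnegative coefficients.

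**Theorem 1** (Aval–Bergeron–Machacek [ABM, Theorem 3.5 and Corollary 3.6]).

* **(a)** If $F$ is $h$-alternating, then $(\nabla F)|_{q=1}$ is $e$-positive and Schur positive.
* **(b)** The same holds if $F$ is homogeneous and $\omega F$ is $p$-positive.
* **(c)** If $X_\Gamma$ is the chromatic symmetric function of a graph $\Gamma$, then the elementary and Schur coefficients of $(\nabla X_\Gamma)|_{q=1}$ lie in $\mathbb N[t]$.

### Previous proofs

The proof in [ABM] quotes two results. The first is that $\nabla$ is multiplicative at $q=1$. The second is the formula of Garsia and Haiman [GH],
$$(\nabla e_n)|_{q=1}=\sum_{\pi}t^{\operatorname{area}(\pi)}e_{\operatorname{type}(\pi)},\tag{GH}$$
a sum over Dyck paths of size $n$. An induction over hook Schur functions, which subtracts one sum over Dyck paths from another, then leads from $e_n$ to $h_n$.

That last step can be shortened by inverting the generating series of (GH), but the positivity still comes from (GH). Garsia and Haiman prove (GH) through the theory of $q$-Lagrange inversion [Ga, Ge]. Romero [R] and Hicks–Romero [HR] prove generalizations of it by sign-reversing involutions.

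The Schur positivity in (a) also follows from earlier work of Lenart [L], again based on Lagrange inversion. Loehr and Warrington [LW] compute $(\nabla s_\lambda)|_{q=1}$ starting from (GH).

A much deeper route is the compositional shuffle theorem [CM], which evaluates $\nabla C_\alpha 1$ for functions $C_\alpha 1$ that specialize to $a_\alpha$ at $q=1$. Together with [D], it gives the stronger fact that $\nabla C_\alpha 1$ is $e$-positive after the substitution $q\mapsto q+1$; see [QZ, Proposition 2.3].

### What is new

The contribution is the proof. We show directly from the definition of $\nabla$ that the series $B(z)=\sum_{n\ge1}(\nabla a_n)|_{q=1}\,z^n$ satisfies
$$\boxed{\;B(z)=\sum_{k\ge1}t^{\binom k2}e_k\,z^k\prod_{j=1}^{k-1}\frac1{1-B(t^jz)}\;}\tag{1}$$
Positivity can be read off from this equation without solving it.

Written out in full, the shortest earlier argument that I know has five stages:

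1. specialize the Macdonald basis at $q=1$;
2. expand $e_n$ in the eigenbasis;
3. remove the resulting signs, by $q$-Lagrange inversion or by an involution;
4. express the answer as a sum over paths;
5. pass from $e_n$ to $h_n$.

We keep stage 1, and prove it rather than quote it (Lemma 2). Stages 2–5 are replaced by two identities and one division (Lemma 3).

Both lemmas have classical sources. The statement of Lemma 2 is well known, and is usually deduced from Macdonald's formula $P_\mu(x;1,t)=e_{\mu'}$ [M, Chapter VI]. Equation (1) is a rearranged form of the $q$-Lagrange equation, and the series manipulation in Lemma 3 is familiar from that subject. In particular, Novelli and Thibon [NT, §4] use it to check that a quotient of two series solves the noncommutative $q$-Lagrange equation. No result from these sources is assumed.

The proof of Theorem 1 is complete at the end of Section 3. Section 4 gives two by-products. It recovers (GH) and the hook formula of [ABM] from (1), and it extends the theorem from $\nabla$ to $\Delta_f\nabla$ for every monomial-positive $f$.

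## 2. Definitions

We work over $\mathbb R(q,t)$, and $\le$ denotes dominance order. For $u\in\{q,t\}$, let $f\mapsto f[X(u-1)]$ be the algebra automorphism $p_k\mapsto(u^k-1)p_k$. Its inverse is written $f\mapsto f[X/(u-1)]$.

The modified Macdonald polynomials $\tilde H_\mu$ form a basis. Up to scalar factors, which do not matter here, they are defined by
$$\tilde H_\mu[X(q-1)]\in\operatorname{span}\{m_\lambda:\lambda\le\mu'\},\qquad
\tilde H_\mu[X(t-1)]\in\operatorname{span}\{e_\lambda:\lambda\ge\mu'\}.\tag{2}$$
These are the usual triangularity axioms [HHL, (T1), (T2)] with $\omega$ applied. Indeed, the Kostka matrix is unitriangular, so the two spans are those of $\{s_\lambda:\lambda\le\mu'\}$ and $\{s_\lambda:\lambda\le\mu\}$.

The linear operator $\nabla$ of Bergeron and Garsia [BG] is defined by
$$\nabla\tilde H_\mu=\Big(\prod_{(i,j)\in\mu}t^{i-1}q^{j-1}\Big)\tilde H_\mu ,$$
where $(i,j)$ is the cell in row $i$ and column $j$.

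Let $E(z)=\sum_{n\ge0}e_nz^n$ and $A(z)=\sum_{n\ge1}a_nz^n$. The basic relations among $e_n$, $h_n$ and $p_n$ are
$$E(z)=\frac1{1-A(z)}=\exp\sum_{k\ge1}(-1)^{k-1}\frac{p_kz^k}{k}.\tag{3}$$
Put $g_n=e_n[X/(t-1)]$, $g_\lambda=g_{\lambda_1}g_{\lambda_2}\cdots$ and $G(z)=\sum_{n\ge0}g_nz^n$. The series $G$ is obtained from the exponential in (3) by dividing each $p_k$ by $t^k-1$. Therefore
$$G(tz)=E(z)\,G(z).\tag{4}$$

Like the $e_n$, the $g_n$ with $n\ge1$ are algebraically independent generators of the symmetric functions over $\mathbb R(t)$. So we may define an $\mathbb R(t)$-algebra homomorphism $N$ by
$$Ng_n=t^{\binom n2}g_n .$$

## 3. The proof

Call a symmetric function $f$ *regular* if its coefficients in the basis $p_\lambda$ have no pole at $q=1$. In that case write $\bar f=f|_{q=1}$. Cramer's rule gives the following fact in each degree.

> $(*)$ If the $u_\lambda$ are regular and the $\bar u_\lambda$ form a basis, then the $u_\lambda$ form a basis, and the coordinates of a regular function in this basis have no pole at $q=1$.

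**Lemma 2.** *If $F$ is regular, then so is $\nabla F$, and $\overline{\nabla F}=N\bar F$.*

*Proof.* Multiply $\tilde H_\mu$ by a power of $q-1$ to get a regular function $H_\mu$ with $\bar H_\mu\neq0$. Put $v_\lambda=(q-1)^{\ell(\lambda)}m_\lambda[X/(q-1)]$. By (2),
$$H_\mu\in\operatorname{span}\{v_\lambda:\lambda\le\mu'\}\cap\operatorname{span}\{g_\lambda:\lambda\ge\mu'\}.$$
Now $m_\lambda$ is a nonzero multiple of $p_\lambda$ plus a combination of $p_\rho$ with $\ell(\rho)<\ell(\lambda)$. Hence $v_\lambda$ is regular and $\bar v_\lambda$ is a nonzero multiple of $p_\lambda$. Applying $(*)$ to the $v_\lambda$ and to the $g_\lambda$, we get
$$\bar H_\mu\in\operatorname{span}\{p_\lambda:\lambda\le\mu'\}\cap\operatorname{span}\{g_\lambda:\lambda\ge\mu'\}.$$
Each $p_k$ is a combination of the $g_\rho$ with $\rho\vdash k$. So $p_\lambda$ is a combination of the $g_\rho$ with $\rho$ obtained by splitting parts of $\lambda$, and all such $\rho$ satisfy $\rho\le\lambda$. Thus $\bar H_\mu$ involves only $g_\rho$ with $\mu'\le\rho\le\mu'$. In other words, $\bar H_\mu$ is a nonzero multiple of $g_{\mu'}$.

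By $(*)$ again, $F=\sum_\mu c_\mu H_\mu$ where no $c_\mu$ has a pole at $q=1$. At $q=1$, the eigenvalue of $\nabla$ on $H_\mu$ becomes $\prod_jt^{\binom{\mu'_j}2}$. This is the eigenvalue of $N$ on $g_{\mu'}$, and the lemma follows. ∎

**Lemma 3.** *For every $n\ge1$, the function $b_n=Na_n$ lies in $\mathbb N[t,e_1,e_2,\dots]$.*

*Proof.* Let $N$ act on power series coefficient by coefficient, and put
$$B(z)=NA(z)=\sum_{n\ge1}b_nz^n,\qquad Y(z)=NG(z)=\sum_{n\ge0}t^{\binom n2}g_nz^n .$$
We use (4) twice. First, write it as $G(z)=(1-A(z))\,G(tz)$ and apply $N$:
$$Y(z)=\big(1-B(z)\big)\,Y(tz).\tag{5}$$
Second, take its coefficient of $z^n$, which says that $t^ng_n=\sum_{k+m=n}e_kg_m$. Multiply this by $t^{\binom n2}z^n$, use $\binom n2=\binom k2+km+\binom m2$, and sum over $n$:
$$Y(tz)=Y(z)+\sum_{k\ge1}t^{\binom k2}e_kz^k\,Y(t^kz).\tag{6}$$
Divide (6) by $Y(tz)$, which has constant term $1$. By (5),
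$$1-\frac{Y(z)}{Y(tz)}=B(z),\qquad \frac{Y(t^kz)}{Y(tz)}=\prod_{j=1}^{k-1}\frac1{1-B(t^jz)},$$
so the result is equation (1).

Expand the geometric series in (1) and take the coefficient of $z^n$. Since $k\ge1$, this expresses $b_n$ as a polynomial in $t,\ e_1,\dots,e_n,\ b_1,\dots,b_{n-1}$ with coefficients in $\mathbb N$. The lemma follows by induction on $n$. ∎

**Proof of Theorem 1.** (a) Let $F=\sum c_\lambda a_\lambda$ with all $c_\lambda\ge0$. By Lemma 2,
$$(\nabla F)|_{q=1}=NF=\sum_\lambda c_\lambda\, b_{\lambda_1}b_{\lambda_2}\cdots,$$
which is $e$-positive by Lemma 3. It is Schur positive because $e_\lambda=\sum_\nu K_{\nu\lambda}s_{\nu'}$ with Kostka numbers $K_{\nu\lambda}\in\mathbb N$. If the $c_\lambda$ are integers, then all coefficients in both bases lie in $\mathbb N[t]$.

(b) The logarithmic derivative of (3) gives
$$\sum_{k\ge1}(\omega p_k)\,z^k=\frac{zA'(z)}{1-A(z)}.$$
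So every $\omega p_\lambda$ lies in $\mathbb N[a_1,a_2,\dots]$, and (a) applies.

(c) It now suffices to know that $X_\Gamma$ is an $\mathbb N$-combination of the $\omega p_\lambda$. This is due to Stanley [S]. For completeness we give the deletion–contraction proof (see [CS]).

Give the vertices positive integer weights $w(v)$, and put
$$Z_\Gamma=\sum_{\kappa}\prod_v(-1)^{w(v)-1}x_{\kappa(v)}^{w(v)},$$
summed over proper colorings $\kappa$. When an edge $\varepsilon$ is contracted, add the weights of its ends. Sort the proper colorings of $\Gamma\setminus\varepsilon$ by whether the two ends have the same color. This gives $Z_{\Gamma\setminus\varepsilon}=Z_\Gamma-Z_{\Gamma/\varepsilon}$, that is,
$$Z_\Gamma=Z_{\Gamma\setminus\varepsilon}+Z_{\Gamma/\varepsilon}.$$
If $\Gamma$ has no edges, then $Z_\Gamma=\prod_v\omega p_{w(v)}$. By induction on the number of edges, every $Z_\Gamma$ is an $\mathbb N$-combination of the $\omega p_\lambda$. Finally, $Z_\Gamma=X_\Gamma$ when all weights are $1$. ∎

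**Example.** Equation (1) gives $b_1=e_1$, $b_2=te_2$ and $b_3=t^2e_{21}+t^3e_3$. The path on three vertices has $X_\Gamma=4a_{111}+7a_{21}+3a_3$. Hence
$$(\nabla X_\Gamma)|_{q=1}=4e_{111}+(7t+3t^2)e_{21}+3t^3e_3,$$
in agreement with [ABM, Example 3.2].

**Remark.** By (3), $\mathbb N[t,e_1,e_2,\dots]\subseteq\mathbb N[t,a_1,a_2,\dots]$. By Lemma 3, $N$ maps the larger set into the smaller. So Theorem 1 also holds with $\nabla^r$ in place of $\nabla$, for every $r\ge1$.

## 4. Two by-products

Nothing in this section is needed for Theorem 1.

### 4.1. The Dyck path formulas

Write a Dyck path of size $n$ as a word with $n$ up steps $\mathsf U$ and $n$ down steps $\mathsf D$. Its *area* is the sum of the heights at which its up steps start. Its *type* lists the lengths of its maximal runs of up steps. Give it the weight $t^{\operatorname{area}}e_{\operatorname{type}}z^n$.

Call a nonempty path *primitive* if it has height $0$ only at its ends. Let $P(z)$ be the total weight of the primitive paths, so that the total weight of all paths is $1/(1-P(z))$. A primitive path whose first run has length $k$ factors uniquely as
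$$\mathsf U^k\,\mathsf D\,\pi_{k-1}\,\mathsf D\,\pi_{k-2}\cdots\mathsf D\,\pi_1\,\mathsf D,$$
where $\pi_j$ is a possibly empty Dyck path raised to height $j$. Raising a path by $j$ replaces $z$ by $t^jz$ in its weight. So $P$ satisfies (1). That equation determines the coefficients recursively, and hence $P=B$.

It follows that $NE(z)=1/(1-P(z))$, which is (GH). More generally, for $1\le k\le n$ the Pieri rule gives the telescoping sum
$$(-1)^{k-1}s_{(k,1^{n-k})}=\sum_{j=k}^na_je_{n-j}.$$
Applying $N$ shows that $(-1)^{k-1}(\nabla s_{(k,1^{n-k})})|_{q=1}$ is the sum of $t^{\operatorname{area}}e_{\operatorname{type}}$ over the paths of size $n$ whose first primitive factor has size at least $k$. This is [ABM, Lemma 3.4].

### 4.2. Delta operators

For a symmetric function $f$, the operator $\Delta_f$ multiplies $\tilde H_\mu$ by the value of $f$ at the monomials $t^{i-1}q^{j-1}$, $(i,j)\in\mu$.

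**Theorem 4.** *If $f$ is a nonnegative combination of monomial symmetric functions and $F$ is $h$-alternating, then $(\Delta_f\nabla F)|_{q=1}$ is $e$-positive.*

The case $f=1$ is Theorem 1(a), and the case $F=e_n$ follows from [HR]. I have not seen the general statement elsewhere.

*Proof.* We may take $f=m_\gamma$. Choose $d$ at least as large as every part of $\gamma$, adjoin indeterminates $y_1,\dots,y_d$ to the scalars, and put
$$\phi(x)=x(1+y_1x+\dots+y_dx^d).$$
Let $T$ be the operator with eigenvalue $\prod_{(i,j)\in\mu}\phi(t^{i-1}q^{j-1})$ on $\tilde H_\mu$. Expanding the product shows that $\Delta_{m_\gamma}\nabla$ is the coefficient of $y_{\gamma_1}y_{\gamma_2}\cdots$ in $T$.

The last paragraph of the proof of Lemma 2 applies to each coefficient of $T$. It shows that, at $q=1$, the operator $T$ becomes the algebra homomorphism
$$N_\phi:\ g_n\mapsto\theta_ng_n,\qquad\theta_n=\phi(1)\phi(t)\cdots\phi(t^{n-1}).$$
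For $k\ge1$ write
$$\phi(x)\phi(tx)\cdots\phi(t^{k-1}x)=\sum_{l\ge k}c_{k,l}\,x^l ,$$
a finite sum with $c_{k,l}\in\mathbb N[t,y_1,\dots,y_d]$. Then $\theta_{k+m}=\theta_m\sum_lc_{k,l}t^{lm}$.

Now repeat the proof of Lemma 3 with $B=N_\phi A$ and $Y=N_\phi G$. Equation (5) is unchanged, and (6) becomes
$$Y(tz)=Y(z)+\sum_{l\ge k\ge1}c_{k,l}\,e_kz^k\,Y(t^lz).$$
Dividing by $Y(tz)$ gives
$$B(z)=\sum_{l\ge k\ge1}c_{k,l}\,e_kz^k\prod_{j=1}^{l-1}\frac1{1-B(t^jz)}.$$
By induction, $N_\phi a_n\in\mathbb N[t,y_1,\dots,y_d,e_1,e_2,\dots]$. The same then holds for every $N_\phi a_\lambda$. Taking the coefficient of $y_{\gamma_1}y_{\gamma_2}\cdots$ finishes the proof. ∎
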